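\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defi}[Thm]{Definition}
\renewcommand{\labelenumi}{(\alph{enumi})}

\title{Stable homotopy classes represented by the Dwyer--Wilkerson space and other exotic $p$--compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A $p$--compact group, like a compact Lie group with its invariant framing, represents an element in the stable homotopy groups of spheres. We show that the exotic 2--compact group $DI(4)$, whose finite forms are the Benson--Solomon systems, represents a nonzero element of the 45--stem. This element is detected by $h_0h_4^3$, and no Lie group represents it. We also find the class of every exotic $p$--compact group at an odd prime, apart from those of type $G(p-1,1,n)$ with $n\ge p$. The answers include $\beta_1\beta_2$ at $p=5$, and $\beta_1^{(p-1)/2}$ at each $p\ge5$. Thus there are simple $p$--compact groups of arbitrarily large rank which are not framed boundaries.
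\end{abstract}

\maketitle

Dwyer and Wilkerson \cite{DW} constructed a 2--complete space $BDI(4)$ whose mod 2 cohomology is the ring of Dickson invariants in four variables. Benson \cite{Be} saw that it should stand in the same relation to a fusion pattern found by Solomon as a compact Lie group does to its finite Chevalley groups, and Levi and Oliver \cite{LO} proved this. Its loop space $DI(4)$ behaves at the prime 2 like a simple Lie group of rank 3 and dimension 45. It is the only simple 2--compact group which does not come from a Lie group \cite{AG}. One would like to know what such exotic groups contribute to topology that Lie groups do not.

Framed bordism gives a classical test. A compact Lie group $G$ of dimension $d$, framed by left translation, defines an element $[G]$ of the stable stem $\pi_d^s$. The groups $S^1$ and $SU(2)$ give the Hopf maps $\eta$ and $\nu$, and Wood \cite{Wo} showed that $G_2$ gives $\kappa\in\pi_{14}^s$. But the supply is limited. Knapp \cite{Kn} proved that the Adams--Novikov filtration of $[G]$ is at least the rank of $G$. Ossa \cite{Os} proved that $72[G]=0$ when $d>0$. Becker and Schultz \cite{BS} conjectured that $[G]=0$ once the rank is large.

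A \emph{$p$--compact group} is a loop space $X=\Omega BX$ with $BX$ connected and $p$--complete and with $H^*(X;\F_p)$ finite. Its \emph{dimension} is the top degree of this cohomology. When $X$ is connected, it has a maximal torus, and a Weyl group $W$ which is a $p$--adic reflection group. We call $X$ \emph{exotic} if it is connected and $W$ is irreducible and not defined over $\mathbb Q$. Exotic groups are classified by their Weyl groups \cite{AGMV,AG}. These are tabulated, with their degrees, in \cite[Table 1]{Gr}.

Bauer \cite{Ba} extended the definition of $[G]$ to $p$--compact groups, and raised the problem of computing the resulting classes. He made calculations in ranks one and two, and we claim no novelty in those ranks. For the exotic groups of larger rank, and for $DI(4)$ in particular, we know of no earlier proof that any of the classes is nonzero.

We prove here that $[DI(4)]$ is detected by $h_0h_4^3$ in the Adams spectral sequence. So it is nonzero, and modulo higher filtration it is twice the element $\theta_{4.5}$ of \cite{Is}. The proof writes the fundamental class of $DI(4)/(\Z/2)^4$ as a sum over the bases of the field $\F_{16}$, and regroups this as a sum of fifteen terms, each of which contributes $h_0h_4^3$.

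When $p$ is odd and does not divide $|W|$, the answer needs no case distinctions. If $X$ has rank $2m+\epsilon$ with $\epsilon\in\{0,1\}$, then its dimension is at most that of $\alpha_1^\epsilon\beta_1^m$. It represents this element, up to a unit, when equality holds, and it represents zero otherwise. Equality holds for simple groups of ranks $p-2$ and $p-1$. Hence the Becker--Schultz conjecture has no analogue for simple $p$--compact groups with a bound independent of $p$. We also treat all of the sporadic groups for which $p$ divides $|W|$. The complete statement is Theorem \ref{main}.

Two things are left undecided: the groups of type $G(p-1,1,n)$ with $n\ge p$, and the part of $[DI(4)]$ in Adams filtration greater than four. Our results also do not bear on the conjecture that the Benson--Solomon systems are the only exotic simple 2--fusion systems.

Section 1 reduces the computation of the leading term of $[X]$ to algebra. The main theorem is stated in Section 2, where it is proved for $p=2$. Section 3 deals with odd primes not dividing $|W|$, and Section 4 with the remaining ones. The standard facts which we use about the Adams--Novikov spectral sequence are listed in an appendix.

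\section{Detecting the class of a $p$--compact group}

We begin by factoring $[X]$ through the transfer for a subgroup. We then describe the algebraic counterpart of that transfer, and prove a product formula for it.

All spectra are $p$--completed, and $\pi_*^s$ denotes the $p$--completed stable stems. We write $a\doteq b$ when $a$ and $b$ agree up to a unit in $\Z_p$ or $\F_p$.

Let $X$ be a connected $p$--compact group of dimension $d$. Choose a topological group $G$ with $BG\simeq BX$, and set $S[G]=\Sigma^\infty G_+$, with $G$ acting by translation. The finite dimensional Hopf algebra $H_*(G;\F_p)$ is a Frobenius algebra. So the homology of $F(G_+,S^d)$ is freely generated over it by the bottom class, and this class extends to an equivalence of spectra with $G$--action
\[ S[G]\simeq F(G_+,S^d). \]
It follows that $S[G]^{hG}\simeq S^d$, and that $S[G]^{hG}\to S[G]$ is an isomorphism on homology in degree $d$. This sphere is Klein's dualizing spectrum \cite{Kl}.

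\begin{Defi}[\cite{Ba}]
The class $[X]\in\pi_d^s$ is the composite
\[ S^d\simeq S[G]^{hG}\longrightarrow S[G]\longrightarrow S^0 . \]
It is well defined up to a unit in $\Z_p$.
\end{Defi}

By \cite{Ba}, for the $p$--completion of a Lie group this is the class of the invariant framing.

If $H$ is a finite $p$--group or a torus, and $k=\dim(H)$, there is a norm map $\Sigma^kE_{hH}\to E^{hH}$. It is natural in the spectrum with $H$--action $E$, and is an equivalence for $E=S[H]$. The \emph{transfer} is the composite
\[ t_H\colon\Sigma^k\Sigma^\infty BH_+\longrightarrow(S^0)^{hH}\longrightarrow S^0. \]
For tori, the next proposition is due to Bauer \cite{Ba}. We need it for finite groups as well.

\begin{Prop}\label{factor}
Let $H$ be a finite $p$--group or a torus, of dimension $k$. Let $BH\to BX$ be a map whose homotopy fiber $X/H$ has finite mod $p$ homology. Then the top homology group of $X/H$ is $H_{d-k}(X/H;\F_p)\cong\F_p$. There is a stable map $y\colon S^{d-k}\to (X/H)_+$ which generates this group, and such that $[X]$ is the composite
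\[ S^d\xrightarrow{\ \Sigma^ky\ }\Sigma^k(X/H)_+\longrightarrow\Sigma^kBH_+\xrightarrow{\ t_H\ }S^0. \]
\end{Prop}

\begin{proof}
Set $E=S[G]$, with the action pulled back to $H$. Thus $E_{hH}=\Sigma^\infty(X/H)_+$.

We first check that the norm map of $E$ is an equivalence. Let $E'\not\simeq0$ be any bounded below spectrum with $H$--action for which $H_*(E'_{hH};\F_p)$ is finite, and let $\pi_nE'$ be its lowest homotopy group. Since $\pi_0H$ is a $p$--group,
\[ H_n(E'_{hH};\F_p)\cong(\pi_nE'/p)_{\pi_0H}\ne0. \]
So there is an $H$--map $\Sigma^nS[H]\to E'$ which is nonzero on the homology of homotopy orbits. Passing to its cofiber lowers the total dimension of that homology by one. By induction, $E$ is built from finitely many suspensions of $S[H]$, and the claim follows.

We therefore have
\[ \Sigma^k\Sigma^\infty(X/H)_+\simeq E^{hH}\simeq F\bigl((X/H)_+,S^d\bigr). \]
The top homology group of the last spectrum is $H^0(X/H;\F_p)\cong\F_p$, in degree $d$. The restriction $S^d\simeq E^{hG}\to E^{hH}$ is induced by $X/H\to *$, and so it generates this group. Let $\Sigma^ky$ be the corresponding map to the first spectrum. The formula for $[X]$ is the naturality of the norm with respect to $E\to S^0$.
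\end{proof}

We now turn to the algebra. Let $\cP$ be the Steenrod algebra if $p=2$, and its subalgebra of reduced powers if $p$ is odd. Set $R=\F_p[x_1,\dots,x_r]$, with its usual action of $\cP$. The \emph{degree} of a polynomial always means its degree in the $x_i$. All Ext groups are graded, and we suppress the internal degree.

Let $A$ be a graded polynomial algebra on $r$ generators of positive degree, with an action of $\cP$ satisfying the Cartan formula. Write $\mm_A$ for its maximal ideal. An \emph{$A\cP$--module} is a graded $A$--module with a compatible action of $\cP$. A \emph{Thom module} is an $A\cP$--module which is free of rank one over $A$.

For a Thom module $\cL$, the Koszul complex shows that $\Ext^*_A(\F_p,\cL)$ is one dimensional and lies in cohomological degree $r$. By the spectral sequence
\[ \Ext^i_{\cP}\bigl(\F_p,\Ext^j_A(\F_p,\cL)\bigr)\Longrightarrow\Ext^{i+j}_{A\cP}(\F_p,\cL), \]
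the forgetful map $\Ext^r_{A\cP}(\F_p,\cL)\to\Ext^r_A(\F_p,\cL)\cong\F_p$ is an isomorphism.

\begin{Defi}\label{def-e}
Let $e(\cL)$ be a generator of $\Ext^r_{A\cP}(\F_p,\cL)$. Let
\[ \gen{\cL}\in\Ext^r_{\cP}(\F_p,\F_p) \]
be its image under $\cL\to\cL/\mm_A\cL\cong\F_p$, after forgetting the action of $A$. For a homogeneous $\cP$--linear map $\theta\colon R\to\F_p$, set
\[ \tau(\theta)=\theta_*\bigl(e(R)\bigr)\in\Ext^r_{\cP}(\F_p,\F_p). \]
\end{Defi}

The same definitions apply over any Hopf subalgebra of $\cP$, and they commute with restriction. By the K\"unneth formula, we can and do take $e(R)$ to be the tensor product of $r$ copies of the extension
\[ 0\longrightarrow\F_p[x]\longrightarrow x^{-1}\F_p[x]\longrightarrow\F_p\longrightarrow0. \tag{$*$} \]
Thus $\tau$ is Singer's algebraic transfer \cite{Si} when $p=2$, and its analogue for tori when $p$ is odd (compare \cite{Cr}). By construction, $\tau(\theta\otimes\theta')=\pm\tau(\theta)\tau(\theta')$.

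Now assume that $A\subseteq R$ is a $\cP$--stable polynomial subalgebra, on generators of degrees $d_1,\dots,d_r$, over which $R$ is finite and hence free. Then $R/\mm_AR$ is a Poincar\'e duality algebra with top degree $N=\sum(d_i-1)$. Let $\theta_A\colon R\to\F_p$ be a nonzero functional of degree $N$ which vanishes on $\mm_AR$. It is $\cP$--linear, and unique up to a scalar. Call a Thom module $\omega$ over $A$ \emph{dualizing} if $\Hom_A(R,\omega)\cong R$ as $R\cP$--modules, up to a shift in degree.

\begin{Lem}\label{alg}
The following hold.
\begin{enumerate}
\item If $g\in GL_r(\F_p)$ acts on $R$ by linear substitution, then $g_*e(R)=\det(g)^{-1}e(R)$.
\item If $\omega$ is dualizing for $A\subseteq R$, then $\gen\omega\doteq\tau(\theta_A)$.
\item Assume $A=R^W$ for some $W\le GL_r(\F_p)$, and let $J$ be the Jacobian of a set of generators of $A$. Then $\pi=\sum_{w\in W}\det(w)w$ maps $R$ onto $JA$, the module $JA$ is dualizing, and $\theta_A$ is the reduction of $\pi$ modulo $\mm_AJ$, up to a scalar.
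\end{enumerate}
\end{Lem}

\begin{proof}
\textbf{(a) } There is a natural isomorphism $\Ext^r_R(\F_p,R)\cong\bigwedge^r(\mm_R/\mm_R^2)^*$.

\smallskip\noindent\textbf{(b) } By assumption, $\Hom_A(R,\omega)$ is generated over $R$ by a $\cP$--linear map $\pi$. Since $R$ is free over $A$, adjunction shows that $\pi$ induces an isomorphism $\Ext^r_R(\F_p,R)\cong\Ext^r_A(\F_p,\omega)$. Hence $\pi_*e(R)\doteq e(\omega)$. The reduction of $\pi$ modulo $\mm_A$ generates the dual of $R/\mm_AR$ as an $R$--module, and so it is a nonzero multiple of $\theta_A$.

\smallskip\noindent\textbf{(c) } For a finite flat complete intersection, the trace is $J$ times a generator of $\Hom_A(R,A)$ \cite{SS}. So $f\mapsto\sum_w w(f/J)$ is such a generator, and in particular it is surjective. Since $w(J)=\det(w)^{-1}J$, it equals $J^{-1}\pi$. Finally, $\pi$ commutes with $\cP$. Thus $JA$ is a dualizing Thom module, and the last statement was shown in (b).
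\end{proof}

The next proposition is our basic tool. Its filtration statement at odd primes is that of Knapp \cite{Kn} and Bauer \cite{Ba}. Let
\[ \rho\colon\Ext_{BP_*BP}(BP_*,BP_*)\longrightarrow\Ext_{\cP}(\F_p,\F_p) \]
be the Thom reduction, followed by restriction to $\cP$.

\begin{Prop}\label{detect}
Set $H=(\Z/2)^r$ if $p=2$, and $H=(S^1)^r$ if $p$ is odd, so that $H^*(BH;\F_p)=R$. Let $BH\to BX$ be as in Proposition \ref{factor}. Let $\theta\colon R\to\F_p$ be evaluation on the top homology class of $X/H$.
\begin{enumerate}
\item If $p=2$, then $[X]$ has Adams filtration at least $r$, and is represented on the $r$--line by $\tau(\theta)$.
\item If $p$ is odd, then $[X]$ has Adams--Novikov filtration at least $r$, and is represented on the $r$--line by a class $z$ with $\rho(z)\doteq\tau(\theta)$.
\item If $H^*(BX;\F_p)$ maps isomorphically to a polynomial subalgebra $A\subseteq R$ over which $R$ is finite, then $\theta\doteq\theta_A$.
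\end{enumerate}
\end{Prop}

\begin{proof}
The transfer $t_H$ is the smash product of $r$ copies of the rank one transfer $t$. The cofiber of $t$ is $\Sigma\mathbb RP^\infty_{-1}$ if $p=2$, and $\Sigma^2\mathbb CP^\infty_{-1}$ if $p$ is odd. Thus $t$ is zero in mod $p$ cohomology, and its class on the 1--line is the extension $(*)$.

Set $E=H\F_2$ if $p=2$ and $E=BP$ if $p$ is odd, and let $\overline E$ be the fiber of the unit $S^0\to E$. The map $t$ lifts to $\overline E$; for odd $p$ this holds since $BP^{\mathrm{odd}}(\mathbb CP^\infty)=0$. The smash product of $r$ such lifts is a lift of $t_H$ to $\overline E^{\wedge r}$, which is the $r$--th stage of the $E$--based Adams tower. By multiplicativity, and by naturality for $BP\to H\F_p$, its class in $\Ext^r_{\cP}(\F_p,R)$ is $\pm e(R)$.

Now compose with the map $S^d\to\Sigma^kBH_+$ of Proposition \ref{factor}, which induces $\theta$ in cohomology. This proves (a) and (b). In case (c), the Eilenberg--Moore spectral sequence gives $H^*(X/H;\F_p)\cong R/\mm_AR$.
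\end{proof}

We finish the section with the product formula. It will be used only for the group $G_{31}$.

\begin{Prop}\label{product}
Let $I_1,I_2\subseteq A$ be $\cP$--stable ideals, generated by complementary subsets of a set of polynomial generators. Set $A_i=A/I_i$, and let $c$ be the number of generators of $I_1$. For a Thom module $\cL$ over $A$, consider the Thom modules
\[ \cL_1=\Ext^c_A(A_1,\cL)\qquad\text{and}\qquad\cL_2=\cL/I_2\cL \]
over $A_1$ and $A_2$. Then $\gen\cL\doteq\gen{\cL_1}\gen{\cL_2}$.
\end{Prop}

\begin{proof}
We work in the derived category of $A\cP$--modules. Since $R\Hom_A(A_1,\cL)\simeq\cL_1[-c]$, evaluation at $1\in A_1$ defines a morphism $\gamma\colon\cL_1\to\cL[c]$. By adjunction, it induces an isomorphism $\Ext^{r-c}_{A_1}(\F_p,\cL_1)\cong\Ext^r_A(\F_p,\cL)$. Hence
\[ e(\cL)\doteq\gamma\circ e(\cL_1). \tag{1} \]

The functor $A_2\otimes^L_A-$ takes $\cL_1$ to $\F_p$ and $\cL$ to $\cL_2$. It takes the Koszul resolution of $A_1$ over $A$ to that of $\F_p$ over $A_2$. So it takes $\gamma$ to a nonzero multiple of $e(\cL_2)$. By naturality of the map $M\to A_2\otimes_A^LM$,
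\[ (\cL\to\cL_2)\circ\gamma\ \doteq\ e(\cL_2)\circ(\cL_1\to\F_p). \tag{2} \]
Compose (2) with $e(\cL_1)$ on the right and with $\cL_2\to\F_p$ on the left, and apply (1).
\end{proof}

\section{The class of the Dwyer--Wilkerson space}

We can now state our main theorem. Reflection groups are numbered as by Shephard and Todd.

\begin{Thm}\label{main}
Let $X$ be an exotic $p$--compact group with Weyl group $W$. Assume that $W$ is not $G(p-1,1,n)$ with $n\ge p$.
\begin{enumerate}
\item The class $[X]$ is nonzero exactly in the following cases, where it is as shown up to a unit.
\[ \renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c}
p&W&\textup{rank}&\textup{dimension}&[X]\\ \hline
2&G_{24}&3&45&\textup{detected by }h_0h_4^3\\
3&G_{12}&2&26&\beta_2\\
5&G_8&2&38&\beta_1\\
5&G_{31}&4&124&\beta_1\beta_2\\
7&G_{32}&4&164&\beta_1^2\\
\ge5&G(p-1,1,1)&1&2p-3&\alpha_1\\
\ge5&G(p-1,1,p-2)&p-2&p(p-2)^2&\alpha_1\beta_1^{(p-3)/2}\\
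\ge5&G(p-1,1,p-1)&p-1&(p-1)(p^2-p-1)&\beta_1^{(p-1)/2}
\end{array} \]
\item None of these classes is the $p$--primary part of the class of a compact Lie group with its invariant framing.
\end{enumerate}
\end{Thm}

The proof is spread over Propositions \ref{DI4}, \ref{list}, \ref{G31} and \ref{zero}, and is assembled at the end of Section 4. The only exotic 2--compact group is $DI(4)$, whose Weyl group is $G_{24}$, and we start with it.

For the rest of this section, set $V=\F_2^4$ and $R=H^*(BV;\F_2)=\F_2[x_1,\dots,x_4]$. The Dickson algebra is $D=\F_2[a_8,a_{12},a_{14},a_{15}]$, where
\[ \prod_{\ell\in V^*}(t+\ell)=t^{16}+a_8t^8+a_{12}t^4+a_{14}t^2+a_{15}t. \]
By \cite{DW}, there is a map $BV\to BDI(4)$ which induces the inclusion $D\subseteq R$. The functional $\theta_D$ has degree $7+11+13+14=45$.

\begin{Lem}\label{dickson4}
In $\Ext^4_{\cP}(\F_2,\F_2)$, we have $\tau(\theta_D)=h_0h_4^3\ne0$.
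\end{Lem}

\begin{proof}
It is known that $h_0h_4^3=h_0h_3^2h_5$ is nonzero; see \cite{Ta} or \cite{Lin}.

Let $\Omega\subseteq V\otimes\F_{16}=\F_{16}^4$ be the set of points whose four coordinates form an $\F_2$--basis of $\F_{16}$. For $f\in R$ of degree 45, set
\[ \varphi(f)=\sum_{v\in\Omega}f(v). \]
We compute $\tau(\varphi)$, and then show that $\varphi=\theta_D$.

\smallskip\noindent\textbf{Step 1}\quad
Suppose that the linear relations over $\F_2$ among the coordinates of $v\in V\otimes\F_{16}$ form a space of dimension $j$. Then $v\in U\otimes\F_{16}$ for exactly $2^j-1$ of the fifteen hyperplanes $U\subseteq V$. This number is odd unless $v\in\Omega$. Hence
\[ \varphi(f)=\sum_{v\in V\otimes\F_{16}}f(v)+\sum_U\theta_U(f),
\qquad\text{where}\quad\theta_U(f)=\sum_{v\in U\otimes\F_{16}}f(v). \]

The sum $\sum_{a\in\F_{16}}a^n$ is $1$ if $n$ is a positive multiple of 15, and is $0$ for all other $n\ge0$. A monomial of degree 45 cannot have four exponents which are positive multiples of 15. So the sum over $V\otimes\F_{16}$ vanishes, and
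\[ \varphi=\sum_U\theta_U. \tag{1} \]
For the same reason, if $y_1,y_2,y_3$ are coordinates on $U$, then $\theta_U(f)$ is the coefficient of $(y_1y_2y_3)^{15}$ in $f|_U$. In particular, $\varphi$ takes values in $\F_2$.

\smallskip\noindent\textbf{Step 2}\quad
Let $c_n\colon\F_2[x]\to\F_2$ be the coefficient of $x^n$. When $n=2^j-1$, the number $\binom{n-i}{i}$ is even for $0<i\le n$, so $c_n$ is $\cP$--linear. Also $\tau(c_n)=h_j$, since $Sq^{2^j}(x^{-1})=x^{n}$.

By Step 1, each $\theta_U$ is the composite of $c_0\otimes c_{15}\otimes c_{15}\otimes c_{15}$ with an element of $GL_4(\F_2)$. So it is $\cP$--linear, and $\tau(\theta_U)=h_0h_4^3$ by Lemma \ref{alg}(a). By (1),
\[ \tau(\varphi)=15\,h_0h_4^3=h_0h_4^3. \]
In particular, $\varphi\ne0$.

\smallskip\noindent\textbf{Step 3}\quad
At a point of $\Omega$, the linear forms $\ell\in V^*$ take each value in $\F_{16}$ once, so $\prod(t+\ell)=t^{16}+t$ there. Thus $a_8$, $a_{12}$ and $a_{14}$ vanish on $\Omega$, and $\varphi$ vanishes on their multiples. The remaining generator $a_{15}$ is the product of all nonzero linear forms, so it restricts to zero on every $U$. By (1), $\varphi$ vanishes on its multiples too. Hence $\varphi=\theta_D$.
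\end{proof}

\begin{Prop}\label{DI4}
The class $[DI(4)]\in\pi_{45}^s$ is nonzero, and is detected by $h_0h_4^3$. It is not the 2--primary part of the class of any compact Lie group.
\end{Prop}

\begin{proof}
By Proposition \ref{detect}(a,c) and Lemma \ref{dickson4}, the class is represented by $h_0h_4^3$ on the 4--line of the Adams spectral sequence. A differential which hits this element must start in stem 46 and filtration at most 2. By Adams' calculation \cite{Ad}, the 1--line is spanned by the $h_i$, in stems $2^i-1$, and the 2--line is spanned by their products. The only candidate is $h_4h_5$, and this is zero. So $[DI(4)]$ is nonzero, of Adams filtration exactly 4.

The rank and the dimension of a compact Lie group have the same parity, and a group of rank at most 3 has dimension at most 21. A group of dimension 45 therefore has rank at least 5, and its identity component contains $(\Z/2)^5$. By Proposition \ref{detect}(a), its class has Adams filtration at least 5.
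\end{proof}

The same calculation applies to $SO(3)$ and $G_2$, whose classifying spaces realize the Dickson algebras in two and three variables. It gives $h_0h_2$ and $h_0h_3^2$. The first detects $[SO(3)]\doteq2\nu$. The second is $d_2(h_4)$, which agrees with Wood's theorem that $[G_2]=\kappa$ has filtration four.

\section{Weyl groups of order prime to $p$}

From now on $p$ is odd, and $q=2(p-1)$. For $s=2m+\epsilon\ge1$ with $\epsilon\in\{0,1\}$, set
\[ w(s)=mp+\epsilon\qquad\text{and}\qquad\delta(s)=q\,w(s)-s. \]
Thus $\delta(s)$ is the stem of $\alpha_1^\epsilon\beta_1^m$. Let $\Lambda=\F_p[P^1]/((P^1)^p)$ be the Hopf subalgebra of $\cP$ generated by $P^1$.

\begin{Lem}\label{edge}
Let $W\le GL_r(\F_p)$ have order prime to $p$, and assume that $A=R^W$ is polynomial, with degrees $d_1,\dots,d_r$. Then
\[ d_1+\dots+d_r\le(p-1)w(r). \]
If equality holds, then $\tau(\theta_A)$ has nonzero restriction to $\Ext^r_\Lambda(\F_p,\F_p)$.
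\end{Lem}

\begin{proof}
We work in the stable category of graded $\Lambda$--modules. There, $\Ext^r_\Lambda(\F_p,M)$ is the group of maps from the syzygy $\Omega^r\F_p$ to $M$. The minimal resolution of $\F_p$ has differentials $P^1$ and $(P^1)^{p-1}$ in turn. So $\Omega^r\F_p$ is cyclic, with generator $(p-1)w(r)$ degrees above $\F_p$. Every nonzero homomorphism $\Omega^r\F_p\to\F_p$ is nonzero in Ext.

Since
\[ P^1\bigl(x^{i(p-1)-1}\bigr)=-(i+1)\,x^{(i+1)(p-1)-1}, \]
the monomials $x^{i(p-1)-1}$ for $0\le i\le p-1$ span a free $\Lambda$--submodule of $x^{-1}\F_p[x]$. The other monomials span a complement. Hence over $\Lambda$, the class of the extension $(*)$ is a split inclusion $\Omega\F_p\to\F_p[x]$. Taking tensor powers, $e(R)$ is represented by a map
\[ \iota\colon\Omega^r\F_p\longrightarrow R \]
which is stably split injective, and in particular is stably nonzero. Here $\F_p$ lies in degree $-r$, so the generator of $\Omega^r\F_p$ has degree $n_0=(p-1)w(r)-r$.

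Let $\pi$ and $J$ be as in Lemma \ref{alg}(c). By Lemma \ref{alg}(a), $\pi_*e(R)=|W|\,e(R)$. Since $p$ does not divide $|W|$, the map $\pi\circ\iota\colon\Omega^r\F_p\to JA$ is nonzero. So it is nonzero on the generator. The lowest degree in $JA$ is $\deg(J)=\sum d_i-r$, and hence this is at most $n_0$. This is the required inequality.

If equality holds, then $\pi\circ\iota$ sends the generator to a nonzero multiple of $J$. By Lemma \ref{alg}(c), $\theta_A\circ\iota\ne0$.
\end{proof}

\begin{Thm}\label{nonmod}
Let $X$ be a connected $p$--compact group of rank $r=2m+\epsilon\ge1$, whose Weyl group has order prime to $p$.
\begin{enumerate}
\item We have $\dim(X)\le\delta(r)$.
\item If $\dim(X)<\delta(r)$, then $[X]=0$.
\item If $\dim(X)=\delta(r)$, then $[X]\doteq\alpha_1^\epsilon\beta_1^m$. This class is nonzero if $r\le2p-1$.
\end{enumerate}
\end{Thm}

\begin{proof}
Restriction to the maximal torus identifies $H^*(BX;\F_p)$ with the polynomial algebra $A=R^W$, and $\dim(X)=2\sum d_i-r$ (see \cite{CE,AGMV}). So (a) follows from Lemma \ref{edge}.

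By Proposition \ref{detect}(b), $[X]$ has Adams--Novikov filtration at least $r$. Point (b) now follows from Lemma \ref{ANSS}(a).

In case (c), Proposition \ref{detect} and Lemma \ref{edge} show that $[X]$ is represented by a class $z$ with $\rho(z)\ne0$. By Lemma \ref{ANSS}(b), $z\doteq\alpha_1^\epsilon\beta_1^m$. By Lemma \ref{ANSS}(a), there is nothing of higher filtration in this stem, so the same relation holds in homotopy. The last statement follows from Lemma \ref{ANSS}(c).
\end{proof}

\begin{Prop}\label{list}
Let $X$ be exotic, with Weyl group $W$ of order prime to $p$. Then $\dim(X)=\delta(r)$ if and only if $W=G(p-1,1,n)$ with $n\in\{1,p-2,p-1\}$, or $(W,p)$ is $(G_8,5)$ or $(G_{32},7)$.
\end{Prop}

\begin{proof}
We must solve $\sum d_i=(p-1)w(r)$, using \cite[Table 1]{Gr}. The only exotic group at $p=3$ is $G_{12}$, of order 48. So $p\ge5$.

Suppose $W=G(k,s,n)$, where $k\mid p-1$ and $n<p$. Then $\sum d_i\le(p-1)n(n+1)/2$, with equality only for $G(p-1,1,n)$. Also $n(n+1)/2\le w(n)$. Equality holds here for even $n$ only when $n+1=p$, and for odd $n$ only when $(n-1)(n+2-p)=0$. For the dihedral groups, $\sum d_i\le p+3<p(p-1)$.

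For the sporadic groups, the required sums in ranks 2, 3 and 4 are $p(p-1)$, $p^2-1$ and $2p(p-1)$. These are attained only by $G_8$, $G_{13}$ and $G_{24}$ with $p=5$, and by $G_{20}$, $G_{27}$ and $G_{32}$ with $p=7$. Of these six groups, only $G_8$ and $G_{32}$ are defined over the corresponding $\mathbb Q_p$. The sums 50 and 132, for $G_{33}$ and $G_{34}$, are not of the required forms $(p-1)(2p+1)$ and $3p(p-1)$.
\end{proof}

\section{Modular groups at odd primes}

When $p$ is odd, the exotic groups whose order is divisible by $p$ are $G_{12}$ at $p=3$, $G_{29}$ and $G_{31}$ at $p=5$, $G_{34}$ at $p=7$, and $G(k,s,n)$ with $3\le k\mid p-1$ and $n\ge p$. In each case, the cohomology of $BX$ with coefficients in $\Z_p$ or $\F_p$ is the ring of $W$--invariants, and is polynomial \cite{AGMV}.

We first need an analogue of Lemma \ref{dickson4}. Set $L=xy^p-x^py$. The Dickson algebra in $\F_p[x,y]$ is $D_2=\F_p[u,L^{p-1}]$, where $\deg(u)=p^2-p$ and
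\[ \prod_{\ell}(t-\ell)=t^{p^2}-ut^p+L^{p-1}t, \]
the product being over all linear forms $\ell$.

\begin{Lem}\label{dickson2}
For each odd prime $p$, we have $\tau(\theta_{D_2})\ne0$ in $\Ext^2_{\cP}(\F_p,\F_p)$.
\end{Lem}

\begin{proof}
For $f$ of degree $2p^2-p-3$, let $\varphi(f)$ be the sum of the values of $fL$ on $\F_{p^2}\times\F_{p^2}$. This is the coefficient of $(xy)^{p^2-1}$ in $fL$. Setting $a=p^2-2$ and $b=p^2-p-1$, and writing $c_n$ for the coefficient of the $n$--th power as before, we get
\[ \varphi=c_a\otimes c_b-c_b\otimes c_a. \tag{1} \]

On $\F_{p^2}\times\F_{p^2}$ we have $uL=0$, since $u$ vanishes on the $\F_p$--bases of $\F_{p^2}$ and $L$ vanishes on all other pairs. So $\varphi$ vanishes on multiples of $u$. We also have $L^p=-L$ there. So $\varphi(gL^{p-1})$ is the sum of the values of $-gL$, and this sum is zero since $gL$ has degree only $p^2-1$. Thus $\varphi\doteq\theta_{D_2}$.

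The extension $(*)$ is represented by the cocycle $e(\lambda)=\lambda(x^{-1})$, for $\lambda$ in the augmentation ideal of $\cP$; we set $e(1)=0$. So $e(\F_p[x,y])$ is represented by
\[ [\lambda|\mu]\longmapsto\sum e(\lambda')\otimes\lambda''e(\mu), \]
where $\sum\lambda'\otimes\lambda''$ is the coproduct of $\lambda$.

Let $Q\in\cP$ be the primitive element with $Q(x)=x^{p^2}$. It commutes with $P^p$, so $[Q|P^p]-[P^p|Q]$ is a cycle in the bar complex. Since $e(Q)=-x^a$ and $e(P^i)=(-1)^ix^{i(p-1)-1}$, the value of the cocycle on this cycle is
\[ x^ay^b+\sum_{i=1}^p(-1)^ix^{i(p-1)-1}P^{p-i}(y^a)
= x^ay^b-x^by^a+(\text{terms of degree}<b\text{ in }x). \]
By (1), $\varphi$ takes the value $2$ on this polynomial. Hence $\tau(\varphi)\ne0$.
\end{proof}

\begin{Prop}\label{G31}
Let $X$ be the exotic $p$--compact group with Weyl group $W$.
\begin{enumerate}
\item If $(W,p)=(G_{12},3)$, then $[X]\doteq\beta_2$.
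\item If $(W,p)=(G_{31},5)$, then $[X]\doteq\beta_1\beta_2$.
\end{enumerate}
\end{Prop}

\begin{proof}
Set $A=H^*(BX;\F_p)\subseteq R$. By Proposition \ref{detect}(b,c) and Lemma \ref{ANSS}(c,e), it is enough in each case to show that $\tau(\theta_A)\ne0$.

\smallskip\noindent\textbf{(a) } Here $W$ maps isomorphically to $GL_2(\F_3)$. So $A=D_2$, and Lemma \ref{dickson2} applies.

\smallskip\noindent\textbf{(b) } Here $R=\F_5[x_1,\dots,x_4]$, and $A=\F_5[f_8,f_{12},f_{20},f_{24}]$ with $\deg(f_i)=i$. We will apply Proposition \ref{product}, with $A_1\cong D_2$ and with $A_2$ the invariants of $G_8$. Recall that $\cP$ is generated by the $P^{5^j}$. So by the Cartan formula and induction, an ideal is $\cP$--stable as soon as these operations carry its generators into it.

\smallskip\noindent\textbf{Step 1}\quad
Set $I_1=(f_8,f_{12})$. The operations $P^1$ and $P^5$ carry its generators into degrees 12, 16, 28 and 32, and $A_1=A/I_1$ vanishes in those degrees. The higher $P^{5^j}$ annihilate the generators by instability. So $I_1$ is stable.

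The minimal primes of a stable ideal in $R$ are stable, and by Serre's theorem a stable prime is generated by linear forms (see \cite[Chapter 11]{Sm}). Let $\mathfrak p$ be a minimal prime of $I_1R$. It has height two, so $R_1=R/\mathfrak p\cong\F_5[x,y]$. The finite map $A_1\to R_1$ is injective, since both rings are domains of dimension two.

Let $f,g\in R_1$ be the images of $f_{20},f_{24}$. For degree reasons, $P^1g=0$, and $P^5g$ is a scalar multiple of $fg$. Hence $gR_1$ is stable, and $g\doteq\prod\ell_i^{m_i}$, where $\ell_1,\dots,\ell_6$ represent the six lines of linear forms. Then
\[ 0=P^1(g)/g=\sum m_i\ell_i^4. \]
Any five of the $\ell_i^4$ are linearly independent, and the sum of all six is zero. So the $m_i$ are congruent modulo 5. Since their sum is 24, they are all equal to 4, and $g\doteq L^4$. Finally, $P^5(L^4)=-uL^4$, and so $f\doteq u$. Thus $A_1=D_2$ as a subalgebra of $R_1$.

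\smallskip\noindent\textbf{Step 2}\quad
The group $W$ is generated by $G(4,2,4)$ and the orthogonal reflection with root $(1,1,1,1)$. In these coordinates one can take Maschke's invariant
\[ f_8=\sum_ix_i^8+14\sum_{i<j}x_i^4x_j^4+168(x_1x_2x_3x_4)^2 \]
(see \cite{Ag,Da}).

Set $M=\bigl(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\bigr)$ and $\sigma=\operatorname{diag}(1,\sqrt{-1})$. The matrix $\frac12M\otimes M$ differs from the above reflection by signed permutations of rows and columns, and so it lies in $W$. Also $1\otimes\sigma\in G(4,2,4)$. Hence $W$ contains $1\otimes\sigma$ and its conjugate $1\otimes\frac12M\sigma M$. Both preserve the plane $x_3=x_4=0$, on which they generate $G_8$.

Restriction to this plane therefore maps $A$ into $A_2=\F_5[x_1,x_2]^{G_8}$, which is polynomial with degrees 8 and 12. The elements $f_8$ and $P^1f_8$ have nonzero restrictions, since they contain the terms $x_1^8$ and $8x_1^{12}$. So $A\to A_2$ is onto. Its kernel $I_2$ is stable. After changing $f_{20}$ and $f_{24}$ by polynomials in $f_8$ and $f_{12}$, we have $I_2=(f_{20},f_{24})$.

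\smallskip\noindent\textbf{Step 3}\quad
Let $\cL=JA$ be the dualizing module of Lemma \ref{alg}(c), and let $\cL_1,\cL_2$ be as in Proposition \ref{product}. By that proposition and Lemma \ref{alg}(b),
\[ \tau(\theta_A)\doteq\gen{\cL_1}\gen{\cL_2}. \tag{1} \]
The two factors have weights $(20+24)/4=11$ and $(8+12)/4=5$, in the sense of the appendix.

There are isomorphisms of $R_1\cP$--modules
\[ \Hom_{A_1}(R_1,\cL_1)\cong\Ext^2_A(R_1,\cL)\cong\Ext^2_R\bigl(R_1,\Hom_A(R,\cL)\bigr)\cong\Ext^2_R(R_1,R)\cong R_1. \]
The last one holds because $R$ is the tensor product of $R_1$ with the polynomial algebra on the linear forms in $\mathfrak p$. Thus $\cL_1$ is dualizing for $D_2\subseteq R_1$, and $\gen{\cL_1}\ne0$ by Lemmas \ref{alg}(b) and \ref{dickson2}.

Since $A_2$ vanishes in degree 4, $P^1$ annihilates the generator of every Thom module over $A_2$. So all such modules are isomorphic over $A_2\Lambda$, up to a shift in degree. Hence $\gen{\cL_2}$ and $\tau(\theta_{A_2})$ have the same restriction to $\Lambda$, up to a unit. This restriction is nonzero by Lemma \ref{edge}, since $|G_8|=96$ and $8+12=4w(2)$.

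By Lemma \ref{ANSS}(d), it follows that $\gen{\cL_1}\doteq k_0$ and $\gen{\cL_2}\doteq b_0$, and that their product (1) is nonzero.
\end{proof}

The remaining groups covered by Theorem \ref{main} all bound. Case 2 below is Ossa's argument \cite{Os}, carried over to $p$--compact groups.

\begin{Prop}\label{zero}
We have $[X]=0$ if $(W,p)$ is $(G_{29},5)$ or $(G_{34},7)$. The same holds if $W=G(k,s,n)$, where $3\le k\mid p-1$, $n\ge p$, and $(k,s)\ne(p-1,1)$.
\end{Prop}

\begin{proof}
The first two groups have dimensions 84 and 258, and these stems vanish by Lemma \ref{ANSS}(e). Now assume that $W=G(k,s,n)$. Then $H^*(BX;\Z_p)$ is generated by the first $n-1$ elementary symmetric functions in the $x_i^k$, together with $(x_1\cdots x_n)^{k/s}$.

\smallskip\noindent\textbf{Case 1}\quad
Assume $s>1$, and let $\zeta\in\Z_p^\times$ have order $k$. The matrix $\operatorname{diag}(\zeta,1,\dots,1)$ normalizes $W$, so it is realized by a self equivalence of $BX$ \cite{AGMV}. It multiplies the last generator by $\zeta^{k/s}$ and fixes the others. So it acts by $\zeta^{k/s}$ on the top homology of $X$. By naturality, $(\zeta^{k/s}-1)[X]=0$, and the coefficient is a unit.

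\smallskip\noindent\textbf{Case 2}\quad
Assume $k\le p-2$. Let $C$ be the first coordinate circle of the maximal torus, and let $\lambda$ be the canonical line bundle over $BC$. The class $\sum x_i^k$ restricts to a generator of $H^{2k}(BC;\Z_p)$, and the Atiyah--Hirzebruch spectral sequence for $K^*(BX;\Z_p)$ collapses. So some element of $\widetilde K(BX;\Z_p)$ restricts to $(\lambda-1)^k$ times a unit of $\Z_p[[\lambda-1]]$. Hence
\[ (\lambda-1)^{p-2}=0\quad\text{in }K(X/C;\Z_p). \tag{1} \]

Up to sign, the adjoint of the transfer $t_C$ is the composite
\[ \Sigma BC_+\longrightarrow U\longrightarrow Q_0S^0 \]
of the map corresponding to $\lambda\in K(BC)\cong[\Sigma BC_+,U]$ with the complex $J$--homomorphism \cite{LS,Os}. By the Adams conjecture, the $p$--completed $J$--homomorphism factors through the Adams summand of $U$ whose homotopy lies in degrees congruent to $-1$ modulo $q$. This summand is $(q-2)$--connected. So the corresponding component of $\lambda$ vanishes on $\mathbb CP^{p-3}$, and is a multiple of $(\lambda-1)^{p-2}$. By (1), the restriction of $t_C$ to $\Sigma(X/C)_+$ is null. Thus $[X]=0$ by Proposition \ref{factor}.
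\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Both parts were shown for $p=2$ in Proposition \ref{DI4}. For odd $p$, part (a) follows from Theorem \ref{nonmod} and Proposition \ref{list} when $p$ does not divide $|W|$, and from Propositions \ref{G31} and \ref{zero} when it does.

Part (b) holds for $p\ge5$ because $72[G]=0$ for every compact Lie group $G$ of positive dimension \cite{Os}. For $p=3$, a Lie group of dimension 26 has rank at least 4. So its class has Adams--Novikov filtration at least 4, whereas $\beta_2$ has filtration 2.
\end{proof}

\appendix
\section{The Adams--Novikov spectral sequence near its edge}

Let $p$ be odd, and let $q$, $w(s)$ and $\delta(s)$ be as in Section 3. Note that $\delta$ is strictly increasing. Write $E_2^{s,t}$ for the $p$--completed Adams--Novikov $E_2$--term of the sphere. The \emph{weight} of a class of topological internal degree $t$, in $E_2$ or in $\Ext_{\cP}(\F_p,\F_p)$, is $t/q$. The following facts are standard; see \cite[Sections 3.2 and 4.4]{Ra}.

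\begin{Lem}\label{ANSS}
Let $s=2m+\epsilon\ge1$.
\begin{enumerate}
\item $E_2^{s,t}=0$ whenever $t-s<\delta(s)$.
\item When $t-s=\delta(s)$, every $z\in E_2^{s,t}$ with $\rho(z)\ne0$ is a unit multiple of $\alpha_1^\epsilon\beta_1^m$.
\item No nonzero differential has its target in filtration $s\le2p-1$.
\item For $p=5$, the group $\Ext^2_{\cP}(\F_5,\F_5)$ is spanned in weight 5 by $b_0$ and in weight 11 by $k_0$. The product $b_0k_0$ is nonzero.
\item At $p=3$, the group $\pi^s_{26}\cong\Z/3$ is generated by $\beta_2$. At $p=5$, the group $\pi^s_{124}\cong\Z/5$ is generated by $\beta_1\beta_2$, and $\pi^s_{84}=0$. At $p=7$, we have $\pi^s_{258}=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
The May spectral sequence for $\Ext_{\cP}(\F_p,\F_p)$ starts from the tensor product of an exterior algebra and a polynomial algebra. The exterior generators $h_{i,j}$ have filtration 1 and weight $p^j(p^i-1)/(p-1)$. The polynomial generators $b_{i,j}$ have filtration 2 and $p$ times that weight. Write $h_j=h_{1,j}$ and $b_0=b_{1,0}$. The unique monomial of least weight in filtration $s$ is $h_0^\epsilon b_0^m$, of weight $w(s)$. It is nonzero in Ext, since it restricts nontrivially to $\Lambda$.

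The algebraic Novikov spectral sequence computes $E_2$ from the cohomology of $\cP$ with coefficients in a polynomial algebra. One generator of that algebra has weight zero and represents $p$, and the others have positive weight. This gives (a). It also shows that $E_2^{s,qw(s)}$ is cyclic, generated by any class with nonzero image under $\rho$. Since $\rho(\alpha_1)\doteq h_0$ and $\rho(\beta_1)\doteq b_0$, this gives (b).

The $E_2$--term vanishes unless $q$ divides $t$, so a nonzero differential raises filtration by at least $2p-1$. The 0--line consists of permanent cycles. This gives (c).

In weights less than $p^2$, the only May generators are $h_0$, $h_1$, $h_{2,0}$ and $b_0$. All differentials in this range follow from $d(h_{2,0})=\pm h_0h_1$. So in this range, Ext is free over $\F_p[b_0]$ on
\[ 1,\quad h_0,\quad h_1,\quad g_0=h_{2,0}h_0,\quad k_0=h_{2,0}h_1,\quad h_0k_0. \]
This gives (d).

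Finally, by Toda's calculations (see \cite[Section 4.4]{Ra}), the positive even stems below $p^2q-2$ are $\F_p$--vector spaces. They have as basis the products $\beta_1^i\beta_j$, for $i\ge0$ and $1\le j<p$, which lie in that range. Since $\beta_j$ has stem $q(jp+j-1)-2$, point (e) follows.
\end{proof}

\end{document}
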